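\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\J{\mathcal J}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\ep{\varepsilon}
\def\jx{\langle x\rangle}
\newcommand{\av}[2]{\|#1\|_{\underline L^2(#2)}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title[Two-phase problems in heterogeneous media]{Sharp Lipschitz regularity for two-phase free boundary problems in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
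We prove a large scale Lipschitz estimate for two-phase minimizers in every medium whose correctors satisfy a square Dini condition. The phase coefficients need only be bounded. The estimate follows from a large scale Alt--Caffarelli--Friedman inequality. In periodic media it extends to local minimizers and viscosity solutions. The square Dini condition is sharp, and it cannot be replaced by stationarity and ergodicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the two-phase energy
\begin{equation}\label{e.J}
\J(u,U):=\int_U a(x)\nabla u\cdot\nabla u+Q_+(x)^2\mathbf 1_{\{u>0\}}+Q_-(x)^2\mathbf 1_{\{u<0\}}+Q_0(x)^2\mathbf 1_{\{u=0\}}\,dx
\end{equation}
in dimension $d\ge2$. The coefficients are measurable, $a$ is symmetric, and
\[\Lambda^{-1}I\le a\le\Lambda I,\qquad 0\le Q_+,Q_-,Q_0\le K.\]
When $Q_0=Q_-$, critical points formally solve
\begin{equation}\label{e.EL}
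\begin{cases}
\nabla\cdot(a\nabla u)=0&\text{in }\{u\ne0\},\\
a\nabla u^+\cdot\nabla u^+-a\nabla u^-\cdot\nabla u^-=Q_+^2-Q_-^2&\text{on }\partial\{u>0\}.
\end{cases}
\end{equation}

For constant $a$, minimizers are Lipschitz by the monotonicity formula of Alt, Caffarelli and Friedman (ACF) \cite{ACF}. Abedin and Feldman \cite[Theorem 1.1]{AF} proved the corresponding large scale estimate when $a$ and $Q_\pm$ are periodic, $Q_0=Q_-$, and $Q_+^2-Q_-^2$ has positive mean. They homogenize the energy at an algebraic rate and then improve flatness. They stress that their results are restricted to minimizers, and that they did not see how to use a monotonicity formula in a periodic medium. We know of no later extension of their estimate.

Here we establish a large scale ACF inequality and use it to find the rate of homogenization that the Lipschitz estimate requires. Our only structural hypothesis concerns the linear operator. Suppose that there are \emph{correctors} $\phi_1,\dots,\phi_d\in H^1_{loc}(\R^d)$, meaning that the functions $X_i:=x_i+\phi_i$ are $a$-harmonic. Let $\bar a$ be a constant symmetric matrix with $\Lambda^{-1}I\le\bar a\le\Lambda I$, and set
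\[g_i:=a\nabla X_i-\bar ae_i,\qquad \delta(r):=\frac1r\Big(\av{\phi}{B_r}+\|g\|_{\underline H^{-1}(B_r)}\Big).\]
The averaged norms are defined in Subsection \ref{s.notation}. We assume that, for some $r_*>0$,
\begin{equation}\label{e.dini}
\int_{r_*}^\infty\delta(s)^2\,\frac{ds}s\le\ep_0,
\end{equation}
where $\ep_0=\ep_0(d,\Lambda)>0$ is fixed in Section \ref{s.acf}. Such an $r_*$ exists whenever $\int_1^\infty\delta^2\,ds/s<\infty$.

\begin{theorem}[Large scale Lipschitz estimate]\label{t.lip}
Assume \eqref{e.dini}, and let $u$ minimize $\J$ over $u+H^1_0(B_R)$. Then, with $C=C(d,\Lambda)$,
\begin{equation}\label{e.lip}
\av{\nabla u}{B_r}\le C\big(K+\av{\nabla u}{B_R}\big)\quad\text{for all }r_*\le r\le R.
\end{equation}
\end{theorem}

If $a$ is periodic then $\delta(r)\le C/r$. Theorem \ref{t.lip} therefore contains \cite[Theorem 1.1]{AF}, and removes from it both the periodicity of $Q_\pm$ and the sign condition. It also applies to random media under a logarithmic moment condition, see Subsection \ref{s.media}. The main ingredient is the following inequality, which involves no free boundary condition.

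\begin{theorem}[Large scale ACF inequality]\label{t.acf}
Assume \eqref{e.dini}. Let $u_1,u_2\in H^1(B_R)$ be nonnegative, with $\nabla\cdot(a\nabla u_i)\ge0$ and $u_1u_2=0$. Then, with $C=C(d,\Lambda)$ and for all $r_*\le r\le R/2$,
\[\av{\nabla u_1}{B_r}\av{\nabla u_2}{B_r}+\frac1{r^2}\sup_{B_r}u_1\sup_{B_r}u_2\le C\av{\nabla u_1}{B_R}\av{\nabla u_2}{B_R}.\]
\end{theorem}

In periodic media this allows us to drop global minimality. In particular, pinned solutions obey the same estimate as minimizers.

\begin{theorem}[Lipschitz estimate without minimality]\label{t.per}
Let $a$ be $\Z^d$-periodic and $u\in H^1(B_R)$. Suppose that either
\begin{itemize}
\item[(i)] for some $\rho\in(0,1]$, $u$ minimizes $\J$ in each ball of radius at most $\rho$ contained in $B_R$; or
\item[(ii)] $a$ is H\"older continuous and $u$ is a viscosity solution of \eqref{e.EL} (see Definition \ref{d.visc}).
\end{itemize}
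Then \eqref{e.lip} holds for all $1\le r\le R$. The constant depends on $d$ and $\Lambda$, and on $\rho$ in case (i) or on the H\"older exponent and norm of $a$ in case (ii).
\end{theorem}

For $a$-harmonic functions, Gloria, Neukamm and Otto \cite{GNO} proved the large scale Lipschitz estimate in every stationary ergodic medium, with no rate of homogenization. One might expect the same of Theorem \ref{t.lip}, but this is false. We say that the Lipschitz estimate \emph{fails} for $a$ if there are measurable $Q_\pm$ with values in $\{1,\sqrt2\}$, radii $N\le\rho_N\le R_N$, and minimizers $v_N$ of $\J$ in $B_{R_N}$ (with $Q_0\equiv1$) such that
\[\sup_N\av{\nabla v_N}{B_{R_N}}<\infty\quad\text{and}\quad\lim_{N\to\infty}\av{\nabla v_N}{B_{\rho_N}}=\infty.\]

\begin{theorem}[Sharpness]\label{t.sharp}
Let $d=2$.
\begin{itemize}
\item[(i)] Let $\omega:[0,\infty)\to(0,\infty)$ be continuous and nonincreasing, with $\int_1^\infty\omega^2\,dr/r=\infty$. The Lipschitz estimate fails for some smooth uniformly elliptic $a$ with $\nabla\cdot a=0$ and $|a(x)-I|\le\omega(|x|)$.
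\item[(ii)] The Lipschitz estimate fails almost surely for some smooth, uniformly elliptic, stationary ergodic field $a$.
\end{itemize}
In both cases the conclusion of Theorem \ref{t.acf} is false for every $r_*$ and $C$, although $a$-harmonic functions satisfy a uniform Lipschitz estimate at all scales.
\end{theorem}

For any field with $\nabla\cdot a=0$ and $|a(x)-I|\le\omega(|x|)$ we may take $\phi=0$, and then $\delta(r)\le C\av{\omega(|\cdot|)}{B_r}$. By Fubini's theorem, $\int_1^\infty\delta^2\,dr/r$ is finite if $\int_1^\infty\omega^2\,dr/r$ is. So the estimate holds for all planar fields in this class \emph{if and only if} $\omega$ is square Dini. Taking $\omega(r)=(\log(e+r))^{-1/2}$ shows that the exponent $2$ in \eqref{e.dini} cannot be raised.

\begin{remark}
In Theorem \ref{t.sharp}(ii) the coefficients $Q_\pm$ depend on the realization of $a$ and are not stationary. We do not know whether minimizers satisfy \eqref{e.lip} when $(a,Q_\pm)$ is \emph{jointly} stationary and ergodic and no rate is assumed.
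\end{remark}

The paper has two parts. Part 1 proves Theorem \ref{t.acf}, in the following steps.
\begin{itemize}
\item Prove a coercive spectral inequality for functions whose two phases have equal norm (Proposition \ref{p.coercive}). It comes from the Hermite expansion and log-concavity, with no rearrangement.
\item Build a weighted $L^2$ norm which is scale invariant on the harmonic coordinates $X_i$ up to an error $O(\delta^2)$. The remaining errors of first order in $\delta$ are absorbed by the coercivity (Proposition \ref{p.key}).
\item Integrate the resulting differential inequality across scales.
\end{itemize}
Part 2 deduces Theorems \ref{t.lip} and \ref{t.per} and constructs the counterexamples. These also explain the exponent $2$. Turning the free boundary by a right angle over $n$ dyadic scales costs a factor $1-O(1/n)$ in slope. If the turns are timed to match oscillations of size $\delta$ in the medium, each cycle gains a factor $1+c\delta$. The choice $n\sim C/\delta$ leaves a net gain of order $\delta^2$ per scale.

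Several ideas come from earlier work. Gaussian weights were introduced into ACF formulas by Caffarelli \cite{C93}. The underlying eigenvalue inequality is due to Beckner, Kenig and Pipher (see \cite[Chapter 12]{CS}), and Lemma \ref{l.gauss} gives a short proof of it that we have not seen elsewhere. Quadratic stability of the classical formula was proved by Allen, Kriventsov and Neumayer \cite{AKN}, and slowly spiraling interfaces appear in Allen and Kriventsov \cite{AK}. The variable coefficient formulas of \cite{C88,MP,AGMT} need at least Dini-type continuity of the coefficients at the center, and so give no uniform information for oscillating media. Large scale regularity originates with Avellaneda and Lin \cite{AL} and was developed in \cite{AS,AKM,GNO}. Our quantity $\delta$ is a variant of the one in \cite{GNO}. The one-phase periodic problem was treated by Feldman \cite{F}. For Lipschitz estimates that avoid monotonicity formulas, see \cite{DS,NST}. The passage from an ACF inequality to a Lipschitz bound follows \cite{ACF,C88}, and the use of lattice differences in Section \ref{s.per} goes back to Moser and Struwe \cite{MS}.

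\subsection{Notation and Conventions}\label{s.notation}
\begin{itemize}
\item Constants are \emph{universal} if they depend only on $d$ and $\Lambda$. Repeated indices are summed. We write $u^\pm=\max\{\pm u,0\}$, $\jx=(1+|x|^2)^{1/2}$, $X_\xi=\xi_iX_i$ and $\phi_\xi=\xi_i\phi_i$.
\item We set $\|f\|_{\underline L^p(U)}=|U|^{-1/p}\|f\|_{L^p(U)}$ and
\[\|g\|_{\underline H^{-1}(B_r)}=\sup\Big\{\frac1{|B_r|}\Big|\int gf\Big|:\ f\in H^1_0(B_r),\ \av{\nabla f}{B_r}\le1\Big\}.\]
Note that $\delta(s)\le C\delta(s')$ for $s\le s'\le2s$.
\item We put $f^r(x)=f(rx)/r$. The rescaled medium $a(r\,\cdot)$ has correctors $\phi^r$ and modulus $\delta(r\,\cdot)$.
\item The Caccioppoli and Harnack inequalities, the local maximum principle for subsolutions, and the De Giorgi--Nash estimate are used freely, see \cite[Chapter 8]{GT}.
\end{itemize}

\part{A large scale Alt--Caffarelli--Friedman inequality.}

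In Sections \ref{s.spectral} and \ref{s.functional} we work at unit scale. We assume there that
\[\bar a=I\quad\text{and}\quad\ep:=\sup_{s\ge1}\delta(s)\le1.\]

\section{A spectral inequality for balanced functions}\label{s.spectral}

Let $\Theta(s):=s|s|$. The condition $\int\Theta(f)\,d\mu=0$ says that $f^+$ and $f^-$ have the same norm in $L^2(\mu)$.

\subsection{The Gaussian case}
Let $\gamma$ be the standard Gaussian density.

\begin{lemma}\label{l.gauss}
Let $w\in H^1(\gamma)$ be nonzero, with $\int wx\,\gamma=0$. Suppose that either
\begin{itemize}
\item[(i)] $\int\Theta(\xi\cdot x+w)\,\gamma=0$ for some $\xi\in\R^d$, or
\item[(ii)] $\int|e\cdot x|\,w\,\gamma=0$ for some unit vector $e$.
\end{itemize}
Then $\int|\nabla w|^2\gamma>\int w^2\gamma$.
\end{lemma}

\begin{proof}
In this proof norms are taken in $L^2(\gamma)$. Write $w=m+v$ with $m=\int w\gamma$. Since $v$ is orthogonal to affine functions, the Hermite expansion gives $\|\nabla w\|^2\ge2\|v\|^2$. It thus suffices to show $m^2<\|v\|^2$, and we may assume $m\ne0$.

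In case (ii), $m\sqrt{2/\pi}=-\int(|e\cdot x|-\sqrt{2/\pi})v\,\gamma$. Hence $m^2\le(\frac\pi2-1)\|v\|^2<\|v\|^2$.

In case (i), let $f=\xi\cdot x+w$ and normalize so that $\|f^+\|=\|f^-\|=1$. Then $\|v\|^2-m^2=2-T$, where $T:=2m^2+|\xi|^2$, so we must show $T<2$. If $\xi=0$, this follows from $|m|\le\max_\pm\int f^\pm\gamma<1$. If $\xi\ne0$, let $h=2m+\xi\cdot x$. Then $T=\int fh\,\gamma\le\|h^+\|+\|h^-\|$, and so
\[T^2\le4m^2+|\xi|^2+2\|h^+\|\|h^-\|.\]
We have $\|h^\pm\|^2=|\xi|^2F(\pm2m/|\xi|)$ with $F(s):=\|(x_1+s)^+\|^2$. The function $F$ is a convolution of log-concave functions, hence log-concave \cite{P}. So $F(s)F(-s)$ is even and log-concave. It is also real analytic and tends to zero at infinity, so it has a strict maximum $F(0)^2=1/4$ at $s=0$. Therefore $2\|h^+\|\|h^-\|<|\xi|^2$, which gives $T^2<2T$.
\end{proof}

\subsection{Weights with polynomial tails}
The Gaussian decays too fast to tolerate a corrector of size $\ep|x|$. For an integer $k\ge d+3$ we use instead
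\[\nu(x):=c_k\Big(1+\frac{|x|^2}{2k}\Big)^{-k},\qquad W(x):=\frac k{k-1}\Big(1+\frac{|x|^2}{2k}\Big)\nu(x),\]
with $c_k$ chosen so that $\int x_ix_j\nu=\delta_{ij}$. Then
\begin{equation}\label{e.W}
\nabla W=-x\nu,\qquad\Delta W=-d\nu-x\cdot\nabla\nu,
\end{equation}
and $\nu,W\to\gamma$ in $C^1_{loc}$ as $k\to\infty$. From now on $\|\cdot\|$ is the norm of $L^2(\nu)$. Let $\cH$ be the space of $f\in H^1_{loc}$ with $\|f\|_\cH^2:=\|f\|^2+\int W|\nabla f|^2<\infty$. It contains $C_c^\infty$ as a dense subspace.

\begin{proposition}[Coercivity]\label{p.coercive}
There is a universal $k\ge d+3$ with the following property. Suppose that $\ep\le1/k$, and that $w\in\cH$ and $\xi\in\R^d$ satisfy
\begin{equation}\label{e.constraint}
\int wx\,\nu=0,\qquad\Big|\int\Theta(\xi\cdot x+w)\,\nu\Big|\le\frac1k\|w\|\big(|\xi|+\|w\|\big).
\end{equation}
Then $\int Wa\nabla w\cdot\nabla w\ge(1+\frac1k)\|w\|^2$.
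\end{proposition}

\begin{proof}
Suppose not. Then for every $k$ there are $a_k$, $\xi_k$, $w_k$ satisfying the hypotheses for the weights $\nu_k,W_k$, with $\int w_k^2\nu_k=1$ and $\int W_ka_k\nabla w_k\cdot\nabla w_k\le1+1/k$. Along a subsequence, $w_k\to w$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$.

Expanding $\int\nabla\cdot(xf^2\nu_k)=0$ and using Young's inequality, we find
\[\int\frac{|x|^2}{1+|x|^2/2k}f^2\nu_k\le2d\int f^2\nu_k+4\int W_k|\nabla f|^2\qquad(f\in\cH).\]
Hence $\limsup_k\int_{|x|>L}w_k^2\nu_k\le CL^{-2}$, and $w_k\sqrt{\nu_k}\to w\sqrt\gamma$ in $L^2(\R^d)$. Also $x\sqrt{\nu_k}\to x\sqrt\gamma$ in $L^2(\R^d)$. In particular $\int w^2\gamma=1$ and $\int wx\,\gamma=0$.

If $\xi_k$ has a bounded subsequence, then \eqref{e.constraint} passes to the limit and gives condition (i) of Lemma \ref{l.gauss}. Otherwise we may assume that $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to e$. Since $\int\Theta(\xi_k\cdot x)\nu_k=0$ and $|\Theta(s+t)-\Theta(s)-2|s|t|\le t^2$, dividing \eqref{e.constraint} by $|\xi_k|$ gives condition (ii).

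Finally, let $X^k$ be the harmonic coordinates of $a_k$. By Caccioppoli's inequality and $\ep\le1/k$, both $\nabla X_i^k$ and the divergence-free fields $a_k\nabla X_i^k$ converge weakly to $e_i$ in $L^2_{loc}$. For $\psi\in C_c^\infty(\R^d;\R^d)$, the div-curl lemma \cite[Chapter 1]{JKO} yields
\[\int W_ka_k\nabla w_k\cdot\nabla w_k\ge\int W_k\big(2\psi_i\,a_k\nabla X_i^k\cdot\nabla w_k-\psi_i\psi_j\,a_k\nabla X^k_i\cdot\nabla X^k_j\big)\to\int(2\psi\cdot\nabla w-|\psi|^2)\gamma.\]
Thus $\int|\nabla w|^2\gamma\le1$, contradicting Lemma \ref{l.gauss}.
\end{proof}

\section{An almost monotone functional}\label{s.functional}

Fix $k$ as in Proposition \ref{p.coercive}. Then $\nu\simeq\jx^{-2k}$, $W\simeq\jx^2\nu$, and $|\nabla^lW|\le C\jx^{2-l}\nu$ for $l\le3$, with universal constants. We write $o(1)$ for a quantity bounded by a universal function of $\ep$ that tends to zero with $\ep$. Put
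\[\delta_*^2:=\int_1^\infty\delta(s)^2\frac{ds}{s^2}\le\ep^2,\qquad\text{so that}\qquad\sum_{j\ge0}2^{-j}\delta(2^{j+2})^2\le C\delta_*^2.\]
Choose $\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$, and define
\[c_{ij}(r):=-\int(X_i^rX_j^r-x_ix_j)\nu,\qquad\mu_r:=\nu+\tfrac12c_{ij}(r)\partial_{ij}\zeta,\qquad H(r,f):=\int(f^r)^2\mu_r.\]
The correction to $\nu$ removes the first order dependence of $H(r,X_\xi)$ on $r$. A change of variables gives
\begin{equation}\label{e.dH}
\frac r2\partial_rH(r,f)=\int(f^r)^2V_r,\qquad V_r:=\tfrac12\big(r\partial_r\mu_r-x\cdot\nabla\mu_r-(d+2)\mu_r\big).
\end{equation}
For a smooth function $G$ let $\widetilde G:=G+\phi_j\partial_jG$, and set
\[\cB(f,h):=\int a\nabla f\cdot\nabla(h\widetilde W),\qquad\cE(f):=\cB(f,f)+\int f^2V_1.\]
This section is devoted to the following estimate.

\begin{proposition}\label{p.key}
There is a universal $\ep_1>0$ such that, if $\ep\le\ep_1$, then $\frac12\nu\le\mu_1\le2\nu$, $\frac12W\le\widetilde W\le2W$, and
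\[\frac{\cE(f_1)}{H(1,f_1)}+\frac{\cE(f_2)}{H(1,f_2)}\ge-C\delta_*^2\]
for all nonzero, nonnegative $f_1,f_2\in\cH$ with $f_1f_2=0$.
\end{proposition}

\subsection{Weighted corrector estimates}

\begin{lemma}\label{l.corr}
For all $f\in\cH$ the following hold.
\begin{itemize}
\item[(i)] $|\phi|\le o(1)\jx$.
\item[(ii)] $\|(1+|\nabla X|)f\|\le C\|f\|_\cH$.
\item[(iii)] $\||\phi|(1+|\nabla\phi|)\|\le C\delta_*$.
\item[(iv)] If $|\psi|+\jx|\nabla\psi|\le\jx\nu$, then $|\int g\psi f|\le C\delta_*\|f\|_\cH$.
\item[(v)] If $|\psi|+\jx|\nabla\psi|\le\nu$, then $|\int g\psi f^2|\le o(1)\|f\|_\cH^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We first work in a ball $B_\rho$ with $\rho\ge1$. By De Giorgi--Nash, $|X|\le C\rho$ and $[X]_{C^{\alpha}(B_\rho)}\le C\rho^{1-\alpha}$ there, for a universal $\alpha>0$. Interpolating with $\av{\phi}{B_\rho}\le\ep\rho$ gives (i). Testing the equation of $X_i$ with $X_ih^2$ gives
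\begin{equation}\label{e.mult}
\int h^2|\nabla X|^2\le C\rho^2\int|\nabla h|^2\qquad(h\in H^1_0(B_\rho)).
\end{equation}
Next, test the same equation with $\eta^2|\phi|^2\phi_i$ and sum over $i$, where $\eta$ is a cutoff between $B_\rho$ and $B_{2\rho}$. The term $\frac12\int\eta^2a\nabla|\phi|^2\cdot\nabla|\phi|^2$ has a favorable sign, and $|\phi||\nabla\eta|\le C$. Thus
\[\int\eta^2|\phi|^2|\nabla\phi|^2\le C\int\eta|\phi|^2|\nabla\phi|+C\int_{B_{2\rho}}|\phi|^2,\]
and Young's inequality gives
\begin{equation}\label{e.quartic}
\av{|\phi||\nabla\phi|}{B_\rho}\le C\rho\,\delta(2\rho).
\end{equation}
Finally, for $h,h'\in H^1_0(B_\rho)$ we have
\begin{equation}\label{e.flux}
\Big|\int gh\Big|\le C\rho^{1+d/2}\delta(\rho)\|\nabla h\|_{L^2},\qquad\Big|\int ghh'\Big|\le o(1)\rho^2\|\nabla h\|_{L^2}\|\nabla h'\|_{L^2}.
\end{equation}
The first bound is the definition of $\delta$. For the second, scale to $\rho=1$ and $\|\nabla h\|_{L^2}=\|\nabla h'\|_{L^2}=1$. Let $P$ be the projection onto the first $N$ Dirichlet eigenfunctions of $B_1$. By \eqref{e.mult}, $\|gh'\|_{L^2}\le C$, so $|\int g(h-Ph)h'|\le C\lambda_N^{-1/2}$. Since $\|Ph\|_{C^1}\le C_N$, we also have $|\int g(Ph)h'|\le C_N\ep$. Taking $N$ large and then $\ep$ small proves the bound.

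Now take a smooth dyadic partition of unity. On the shell $\jx\simeq\rho$ we have $\nu\simeq\rho^{-2k}$ and $W\simeq\rho^{2-2k}$. Summing \eqref{e.mult} over the shells gives (ii), and summing the second bound of \eqref{e.flux} gives (v). A shell contributes at most $C\rho^{d+2-2k}\delta(4\rho)^2$ to the square of (iii), by \eqref{e.quartic}. Its contribution to (iv) is at most $C\rho^{d/2+1-k}\delta(4\rho)$ times the $\cH$-norm of $f$ on the shell. Since $2k\ge d+3$, summation and Cauchy--Schwarz give (iii) and (iv).
\end{proof}

It follows that $\widetilde W=(1+o(1))W$ and $|\nabla\widetilde W|\le C\jx(1+|\nabla X|)\nu$. By (ii), $X_i\in\cH$ and the form $\cB$ is bounded on $\cH$. Since $X_\xi$ is $a$-harmonic, density gives
\begin{equation}\label{e.BX}
\cB(X_\xi,h)=0\quad\text{for all }h\in\cH.
\end{equation}

\subsection{Expansion around the harmonic coordinates}
Let $\cD(w):=\int Wa\nabla w\cdot\nabla w-\|w\|^2$.

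\begin{lemma}\label{l.expand}
We have $|\mu_1-\nu|\le C\delta_*\nu$. Moreover, for all $\xi\in\R^d$ and $w\in\cH$,
\[\cE(X_\xi+w)\ge\cD(w)-o(1)\|w\|_\cH^2-C\delta_*|\xi|\|w\|_\cH-C\delta_*^2|\xi|^2.\]
\end{lemma}

\begin{proof}
\emph{Step 1: the term $\cE(X_\xi)$.} Let $Y^{(r)}_{ij}:=X_i^rX_j^r-x_ix_j$. For $\psi=\nu$ or $\psi=\partial_{lm}\zeta$,
\[r\partial_r\int Y^{(r)}_{ij}\psi=-\int Y^{(r)}_{ij}\big((d+2)\psi+x\cdot\nabla\psi\big).\]
Since $|Y^{(1)}|\le C\jx|\phi|$, both $\int Y^{(r)}_{ij}\psi$ and its $r$-derivative are $O(\delta_*)$ at $r=1$. In particular $|c(1)|+|c'(1)|\le C\delta_*$. This gives the bound on $\mu_1-\nu$ and, with \eqref{e.W},
\begin{equation}\label{e.V}
V_1=\tfrac12\Delta W-\nu+O(\delta_*)\mathbf 1_{B_1}.
\end{equation}
Because $\frac12c_{ij}\int(\xi\cdot x)^2\partial_{ij}\zeta=c_{ij}\xi_i\xi_j$, we have
\[H(r,X_\xi)=|\xi|^2+\tfrac12c_{lm}(r)\,\xi_i\xi_j\int Y^{(r)}_{ij}\partial_{lm}\zeta.\]
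So, by \eqref{e.dH} and \eqref{e.BX}, $\cE(X_\xi)=\frac12\partial_rH(1,X_\xi)=O(\delta_*^2|\xi|^2)$.

\emph{Step 2: the term $\cE(w)$.} By density we may assume $w\in C_c^\infty$. For smooth $G$ we have $\nabla\widetilde G=\partial_jG\,\nabla X_j+\phi_j\nabla\partial_jG$, and $a\nabla X_j=e_j+g_j$ is divergence-free. Hence, for $h\in C_c^\infty$,
\begin{equation}\label{e.twoscale}
\int a\nabla\widetilde G\cdot\nabla h=-\int h\Delta G-\int h\,g_j\cdot\nabla\partial_jG+\int\phi_j\,a\nabla\partial_jG\cdot\nabla h.
\end{equation}
Apply this with $G=W$ and $h=w^2/2$. By Lemma \ref{l.corr}(i) and (v),
\[\cB(w,w)=\int\widetilde Wa\nabla w\cdot\nabla w-\frac12\int w^2\Delta W+o(1)\|w\|_\cH^2.\]
Together with \eqref{e.V} this gives $\cE(w)=\cD(w)+o(1)\|w\|_\cH^2$.

\emph{Step 3: the cross term.} By \eqref{e.BX} it equals $\cB(w,X_\xi)+2\int X_\xi wV_1$. Let $G=(\xi\cdot x)W$. Then
\[X_\xi\widetilde W=\widetilde G+\phi_\xi\phi_j\partial_jW,\qquad|\nabla(\phi_\xi\phi_j\partial_jW)|\le C|\xi||\phi|(1+|\nabla\phi|)\jx\nu.\]
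From \eqref{e.twoscale} and Lemma \ref{l.corr}(iii) and (iv) we obtain
\[\cB(w,X_\xi)=-\int w\Delta G+O(\delta_*|\xi|\|w\|_\cH).\]
On the other hand, \eqref{e.W} gives $\Delta G=(\xi\cdot x)(\Delta W-2\nu)$. So \eqref{e.V} and Lemma \ref{l.corr}(iii) give $2\int X_\xi wV_1=\int w\Delta G+O(\delta_*|\xi|\|w\|)$. The leading terms cancel.
\end{proof}

\subsection{Proof of Proposition \ref{p.key}}
The bounds on $\mu_1$ and $\widetilde W$ hold for small $\ep$ by the above. Normalize so that $H(1,f_i)=1$, and let $f=f_1-f_2$. Since $\nabla f_i=0$ a.e.\ on $\{f_i=0\}$, we have $\cE(f)=\cE(f_1)+\cE(f_2)$.

As $\int X_ix_j\nu=\delta_{ij}+O(\delta_*)$, we can write $f=X_\xi+w$ with $\int wx\,\nu=0$ and $|\xi|\le C$. Moreover $|\xi|+\|w\|\ge c$, because $\|f\|\ge1$. We know that $\int\Theta(f)\mu_1=0$, $|\mu_1-\nu|\le C\delta_*\nu$ and $\|\phi_\xi\|\le C\delta_*$. Therefore
\[\Big|\int\Theta(\xi\cdot x+w)\nu\Big|\le C\delta_*.\]
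So there is a universal $C_1$ such that \eqref{e.constraint} holds whenever $\|w\|\ge C_1\delta_*$. In that case Proposition \ref{p.coercive} gives $\cD(w)\ge c\|w\|_\cH^2$. If instead $\|w\|<C_1\delta_*$, then $\cD(w)\ge c\|w\|_\cH^2-C\delta_*^2$ by ellipticity alone. In both cases Lemma \ref{l.expand} yields
\[\cE(f)\ge(c-o(1))\|w\|_\cH^2-C\delta_*\|w\|_\cH-C\delta_*^2\ge-C\delta_*^2,\]
provided $\ep_1$ is small enough. \qed

\section{Integration across scales}\label{s.acf}

\begin{proposition}\label{p.sup}
Assume \eqref{e.dini}, with $\ep_0$ small and universal. If the functions $u_1,u_2$ of Theorem \ref{t.acf} are bounded, then
\[\sup_{B_r}u_1\sup_{B_r}u_2\le C\Big(\frac rR\Big)^2\sup_{B_R}u_1\sup_{B_R}u_2\quad\text{for all }r_*\le r\le R.\]
\end{proposition}

\begin{proof}
The claim is trivial when $r$ is comparable to $R$. It is therefore unaffected by the change of variables $x\mapsto\bar a^{1/2}x$, which replaces $\delta(s)$ by at most $C\delta(\Lambda^{1/2}s)$. So we may assume $\bar a=I$. We also normalize $\sup_{B_R}u_i=R$.

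By \eqref{e.dini}, $\sup_{s\ge r_*}\delta(s)\le C\ep_0^{1/2}\le\ep_1$ if $\ep_0$ is small. Hence Proposition \ref{p.key} applies to the medium $a(r\,\cdot)$ for each $r\ge r_*$. We denote the associated objects by $\cB_r$, $\cE_r$ and $\delta_*(r)$. By Fubini's theorem, $\int_{r_*}^\infty\delta_*(r)^2\,dr/r\le C\ep_0$.

Let $\eta$ be a cutoff between $B_{R/2}$ and $B_R$. Put $v_i=\eta u_i$, $H_i(r)=H(r,v_i)$ and $\Phi=H_1H_2$. Fix $r\in[r_*,R]$ and let $\rho=R/r$. By \eqref{e.dH},
\[\tfrac r2H_i'(r)=\cE_r(v_i^r)-\cB_r(v_i^r,v_i^r).\]
In the rescaled variables, with $u=u_i^r\le\rho$ and with $\eta$ also rescaled,
\[\cB_r(\eta u,\eta u)=\int a\nabla u\cdot\nabla(\eta^2u\widetilde W)+\int u^2a\nabla\eta\cdot\nabla(\eta\widetilde W)\le C\rho^{d+2-2k}.\]
Indeed, the first integral is nonpositive because $u$ is a subsolution. The second is taken over $\{\rho/2\le|x|\le\rho\}$, where $\nabla X$ is bounded in $\underline L^2$.

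We always have $H_i(r)\le C\rho^2$. So if $\Phi(r)\ge1$, then $H_i(r)\ge c\rho^{-2}$ for both $i$. Proposition \ref{p.key} and $2k\ge d+5$ now give
\[r\,\partial_r\log\Phi(r)\ge-C\delta_*(r)^2-C\,\frac rR\qquad\text{whenever }\Phi(r)\ge1.\]
Integrate this from $r$ up to the first larger radius at which $\Phi=1$, or up to $R$ if there is none. Since $\Phi(R)\le C$, we conclude that $\Phi\le C$ on $[r_*,R]$. For $r\le R/4$, the local maximum principle gives $\sup_{B_r}u_i\le C\av{u_i}{B_{2r}}\le CrH_i(2r)^{1/2}$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{t.acf}}
We first show that
\begin{equation}\label{e.top}
\|u_1\|_{\underline L^1(B_R)}\|u_2\|_{\underline L^1(B_R)}\le CR^2\av{\nabla u_1}{B_R}\av{\nabla u_2}{B_R}.
\end{equation}
If one of the $u_i$ is constant, then one of them vanishes and there is nothing to prove. Otherwise we scale both gradient norms to be $1$. Let $u=u_1-u_2$. By symmetry we may assume that its mean $m$ over $B_R$ is nonnegative. By Poincar\'e's inequality, $E:=\av{u-m}{B_R}\le CR$. Pointwise, $u_2\le|u-m|$ and $mu_2\le(u-m)^2$. So the mean $m_2$ of $u_2$ satisfies $m_2\le E$ and $mm_2\le E^2$. The left side of \eqref{e.top} is therefore $(m+m_2)m_2\le2E^2$.

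By the local maximum principle, \eqref{e.top} bounds $\sup_{B_{R/2}}u_1\sup_{B_{R/2}}u_2$. Proposition \ref{p.sup} in $B_{R/2}$ then bounds the second term in Theorem \ref{t.acf}. The bound on the first term follows from Caccioppoli's inequality if $r\le R/4$, and is trivial otherwise. \qed

\part{Lipschitz regularity and its failure.}

We now apply Theorem \ref{t.acf} to the two phases of a solution, and then show that its hypothesis cannot be weakened. We use the standard fact that $u^\pm$ are subsolutions whenever $u\in H^1$ is continuous and $a$-harmonic in $\{u\ne0\}$.

\section{Lipschitz regularity of minimizers}

\subsection{Comparison of the two phases}

\begin{lemma}\label{l.balance}
Let $u$ minimize $\J$ in a neighborhood of $\overline B_{2r}$. Then $u$ is continuous, and $a$-harmonic in $\{u\neq0\}$. If $u$ vanishes at some point of $\overline B_r$, then
\[\sup_{B_r}|u|\le C\Big(Kr+\min_\pm\sup_{B_{2r}}u^\pm\Big).\]
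\end{lemma}

\begin{proof}
Let $h$ be the $a$-harmonic function in $B_{2r}$ with the boundary values of $u$. For $t\ge0$ let $z=(u-h-t)^+$. Comparing $u$ with $u-z$ gives $\int a\nabla z\cdot\nabla z\le K^2|\{z>0\}|$. By the Sobolev inequality, $\int z\le CK|\{z>0\}|^{1+1/d}$. The left side has $t$-derivative $-|\{z>0\}|$, so integrating in $t$ gives $u-h\le CKr$. By symmetry,
\[|u-h|\le CKr\quad\text{in }B_{2r}.\]
The same holds in every smaller ball, so $u$ is continuous. Small perturbations then show that $u$ is $a$-harmonic in $\{u\ne0\}$.

Let $u(y)=0$ with $y\in\overline B_r$. The function $h+\sup_{B_{2r}}u^-$ is nonnegative, and $h(y)\le CKr$. Harnack's inequality gives $\sup_{B_r}u^+\le C(Kr+\sup_{B_{2r}}u^-)$. The same argument applies to $-u$.
\end{proof}

\subsection{Proof of Theorem \ref{t.lip}}
The estimate is trivial for $r\ge R/8$. Let $r_0$ be the distance from the origin to $\{u=0\}$. For $\max\{r_*,r_0\}\le r\le R/8$, Caccioppoli's inequality for $u^\pm$, Lemma \ref{l.balance} and Theorem \ref{t.acf} give
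\[\av{\nabla u}{B_r}\le\frac Cr\sup_{B_{2r}}|u|\le CK+\frac Cr\Big(\sup_{B_{4r}}u^+\sup_{B_{4r}}u^-\Big)^{1/2}\le C\big(K+\av{\nabla u}{B_R}\big).\]
If $r_*\le r<\rho:=\min\{r_0,R\}$, then $u-u(0)$ is $a$-harmonic in $B_\rho$. It is thus a minimizer for $K=0$ which vanishes at the origin. The case just proved gives $\av{\nabla u}{B_r}\le C\av{\nabla u}{B_\rho}$, and the radius $\rho$ has already been treated. \qed

\subsection{Periodic and random media}\label{s.media}
If $a$ is periodic, take the periodic correctors of mean zero and the homogenized matrix $\bar a$. Then $g$ has mean zero, so it is the divergence of a periodic $L^2$ field. Hence $\delta(r)\le C/r$ for $r\ge1$, and \eqref{e.dini} holds around every center with a universal $r_*$.

If $a$ is stationary and ergodic, there are correctors for which $\nabla\phi$ and $g$ are stationary and square integrable, with mean zero \cite[Chapter 7]{JKO}. Normalize by $\int_{B_1}\phi=0$, and let $\varrho$ be the sum of the spectral measures of the components of $\nabla\phi$ and $g$. Then
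\[\mathbb E\,\delta(r)^2\le C\int\min\{1,(r|p|)^{-2}\}\,d\varrho(p)\qquad(r\ge1).\]
For $\phi$ this follows by computing the variance of increments. For $g$ it follows by writing $g=r^{-2}v-\Delta v$ with $v$ stationary. Consequently \eqref{e.dini} holds almost surely, for a finite random $r_*$, as soon as
\[\int\log(2+|p|^{-1})\,d\varrho(p)<\infty.\]
It also holds whenever $\mathbb E\,\delta(r)^2$ decays algebraically, as it does for a finite range of dependence \cite{AKM}.

\section{Solutions that are not minimizers}\label{s.per}

In a periodic medium, the two phases need to be compared at one scale only.

\begin{proposition}\label{p.per}
Let $a$ be $\Z^d$-periodic, $\rho\in(0,1]$ and $L\ge1$. Let $u\in H^1(B_R)$ be continuous, and $a$-harmonic in $\{u\ne0\}$. Suppose that
\begin{equation}\label{e.unit}
\sup_{B_{\rho/3}(y)}|u|\le L\Big(K+\min_\pm\sup_{B_\rho(y)}u^\pm\Big)\quad\text{whenever }u(y)=0\text{ and }B_\rho(y)\Subset B_R.
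\end{equation}
Then \eqref{e.lip} holds for $1\le r\le R$, with $C=C(d,\Lambda,\rho,L)$.
\end{proposition}

\begin{proof}
We may assume that $R$ is large. Let $M=K+\av{\nabla u}{B_R}$, and let $\sigma(x)$ be the distance from $x$ to $\{u=0\}$. For each zero $y\in B_{3R/4}$, Theorem \ref{t.acf} in $B_{R/4}(y)$ and \eqref{e.unit} give $|u|\le CM$ in $B_{\rho/3}(y)$. By Harnack's inequality, for each fixed $D$,
\begin{equation}\label{e.near}
|u|\le C_DM\quad\text{in }B_{2R/3}\cap\{\sigma\le D\}.
\end{equation}
The difference $\Delta_iu:=u(\cdot+e_i)-u$ is $a$-harmonic in $\{\sigma>2\}$, by periodicity. It is bounded by some $C_1M$ in $B_{R/2}\cap\{\sigma<3\}$, by \eqref{e.near}. Hence $(|\Delta_iu|-C_1M)^+$ is a subsolution in $B_{R/2}$, and
\[\sup_{B_{R/4}}|\Delta_iu|\le C_1M+C\av{\Delta_iu}{B_{R/2}}\le CM.\]
Let $x\in B_{R/8}$, and let $D$ be large and universal. If $\sigma(x)\ge D$, the De Giorgi--Nash estimate and the last bound give
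\[\osc_{B_{\sqrt d}(x)}u\le\frac12\osc_{B_D(x)}u\le\frac12\osc_{B_{\sqrt d}(x)}u+CM.\]
So $\|\nabla u\|_{L^2(B_1(x))}\le CM$ by Caccioppoli's inequality. If $\sigma(x)<D$, the same bound follows from \eqref{e.near} and Caccioppoli's inequality for $u^\pm$. Covering $B_r$ by unit balls proves the claim for $r\le R/8$, and the remaining radii are trivial.
\end{proof}

We use the asymptotic form of the viscosity condition, as in \cite{C88,CS}, and retain only the size of the jump. Every solution of \eqref{e.EL} in the sense of those references is therefore included.

\begin{definition}\label{d.visc}
A continuous $u$ is a \emph{viscosity solution} if it is $a$-harmonic in $\{u>0\}$ and in the interior of $\{u\le0\}$, and the following holds. Let $z\in\partial\{u>0\}$, $|n|=1$, $\alpha,\beta\ge0$, and $P(x)=\alpha((x-z)\cdot n)^+-\beta((x-z)\cdot n)^-$.
\begin{itemize}
\item If $\{u>0\}$ contains a ball with inner normal $n$ at $z$, and $u\ge P+o(|x-z|)$, then $(\alpha^2-\beta^2)\,a(z)n\cdot n\le K^2$.
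\item If $\{u\le0\}$ contains a ball with outer normal $n$ at $z$, and $u\le P+o(|x-z|)$, then $(\alpha^2-\beta^2)\,a(z)n\cdot n\ge-K^2$.
\end{itemize}
\end{definition}

\subsection{Proof of Theorem \ref{t.per}}
In case (i), Lemma \ref{l.balance} gives \eqref{e.unit}. In case (ii) we verify \eqref{e.unit} with $\rho=1$. Let $u(y)=0$, $m=\sup_{B_1(y)}u^-$, and $x_0\in B_{1/3}(y)$ with $u(x_0)>0$. Let $z$ be a zero of $u$ nearest to $x_0$, and put $s=|x_0-z|$ and $n=(x_0-z)/s$.

Inside $B_s(x_0)$ we use Harnack's inequality and the Hopf lemma for H\"older coefficients \cite{AN}. In $B_{2s}(x_0)\setminus B_s(x_0)$ we compare $u^-$ with the $a$-harmonic function equal to $0$ on the inner sphere and to $m$ on the outer one. This function is $C^1$ up to the boundary, with gradient at most $Cm/s$. Together these give $u\ge P+o(|x-z|)$ with $\alpha=cu(x_0)/s$ and $\beta=Cm/s$. By Definition \ref{d.visc}, $u(x_0)\le C(m+K)$.

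If $u(x_0)<0$, the nearest zero lies on $\partial\{u>0\}$ by the strong maximum principle, and the argument is symmetric. Thus \eqref{e.unit} holds, and Proposition \ref{p.per} applies. \qed

\section{Sharpness of the square Dini condition}

In this section $d=2$, and $a$ is smooth and symmetric, with $\nabla\cdot a=0$ and $|a-I|\le\ep_2$. Then $\nabla\cdot(a\nabla u)=a:D^2u$, so linear functions are $a$-harmonic. We fix the absolute constant $\ep_2<1/10$ so small that the interior and boundary $W^{2,4}$ estimates for the Laplacian persist for $a:D^2$. In particular, $a$-harmonic functions satisfy uniform $C^{1,1/2}$ estimates at all scales. Both parts of Theorem \ref{t.sharp} will follow from one construction.

\begin{proposition}\label{p.counter}
There is an absolute constant $C_0$ with the following property. Let $A_j=\{r_j\le|x|\le e^{5n_j}r_j\}$, $j\geq1$, be disjoint annuli, ordered outward, with $n_j\to\infty$. Suppose that:
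\begin{itemize}
\item[(a)] on $A_j$ we have $a=\diag(b_j-\chi_j''(x_2),1)$, where $b_j$ is a constant, $|b_j-1|\le\ep_2$, and $|\chi_j|+r_j|\chi_j'|\le n_j^{-3}r_j^2$;
\item[(b)] $\sup_J\sum_{j\le J}\big[(b_j-b_{j+1})^+-C_0/n_j\big]=\infty$;
\item[(c)] either $a$ is even, or $\sum1/n_j<\infty$.
\end{itemize}
Then the Lipschitz estimate fails for $a$, and so does the conclusion of Theorem \ref{t.acf}.
\end{proposition}

\begin{proof}
After discarding finitely many annuli we may assume that all $n_j$ are large. Below, $C$ is absolute, while $C_u$ may depend on the solution.

\emph{Step 1: a slowly turning half-plane.} In $A_j$ use the coordinates
\[y=(x_1/\sqrt{b_j},x_2)=r_je^t(\cos\vartheta,\sin\vartheta).\]
Let $\theta_0=0$. For $j\ge1$ let $\theta_j=0$ if $b_{j+1}<b_j$, and $\theta_j=\pi/2$ otherwise. Choose a smooth $\theta(t)$, equal to $\theta_{j-1}$ for $t\le2n_j$ and to $\theta_j$ for $t\ge3n_j$, with $|\theta^{(l)}|\le C_ln_j^{-l}$ for $l\geq1$. Put $s=\vartheta-\theta(t)$ and $p_j=|y|\cos s$. Define $\Omega$ by $\{|s|<\pi/2\}$ in each $A_j$. Outside the annuli, continue it as the half-plane $\{x_1>0\}$ or $\{x_2>0\}$.

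The smooth curve $\Gamma=\partial\Omega$ separates $\Omega$ from $-\Omega$. We may write $\Omega=\{|\arg x-\theta_*(|x|)|<\pi/2\}$, where $|r\theta_*'|+|r^2\theta_*''|\to0$ as $r\to\infty$. Let $u_\pm$ be positive $a$-harmonic functions in $\pm\Omega$ that vanish on $\Gamma$, extended by zero. They are obtained as normalized limits of solutions in $\pm\Omega\cap B_R$. If $a$ is even, we take $u_-(x)=u_+(-x)$. Put $M_\pm(r)=r^{-1}\sup_{B_r}u_\pm$. We discuss $u=u_+$ and $M=M_+$, the other case being the same.

\emph{Step 2: blow-downs.} We claim that, as $r\to\infty$,
\begin{equation}\label{e.blow}
\frac{u(rx)}{rM(r)}-(\cos\theta_*(r),\sin\theta_*(r))\cdot x\to0
\end{equation}
in $C^1$ on the intersection of $r^{-1}\overline\Omega$ with any fixed annulus. The rescaled functions are locally bounded, by the Harnack and Carleson estimates \cite{CFMS}. They are compact in $C^1$ away from the origin, by the $W^{2,4}$ estimates. Any limit is a nonnegative solution in a half-plane which vanishes on the boundary, and its coefficient field is a weak limit of $a(r\,\cdot)$, hence divergence-free. A linear function is another such solution. By the boundary Harnack inequality \cite{CFMS} the two are proportional, and the normalization gives \eqref{e.blow}.

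In particular $M(\tau r)/M(r)\to1$, locally uniformly in $\tau>0$. Since $M$ is bounded above and below near $0$, it follows that
\begin{equation}\label{e.slow}
M(\rho)\le C_u(r/\rho)^{1/8}M(r)\quad(0<\rho\le r,\ r\ge1),\qquad|\nabla u(x)|\le C_uM(|x|).
\end{equation}

\emph{Step 3: evolution of the slope.} Let $\underline m_j$ and $\overline m_j$ be the infimum and supremum of $u/p_j$ on the arc $\Sigma_j=\Omega\cap A_j\cap\{t=4n_j\}$. By \eqref{e.blow}, their ratio tends to $1$ and both are comparable to $M(e^{4n_j}r_j)$. Set $q_j=\max\{1,\sqrt{b_{j-1}/b_j}\}$ and $\tau_j=C(1/n_{j-1}+1/n_j)$. We claim that, for large $j$,
\begin{equation}\label{e.slope}
\underline m_{j-1}\ge(1-\tau_j)q_j\underline m_j,\qquad\overline m_{j-1}\le(1+\tau_j)q_j\overline m_j.
\end{equation}

Write $n=n_j$ and $\beta=C_1n^{-2}$. On $D=\Omega\cap A_j\cap\{1\le t\le4n\}$ consider
\[v_\pm=r_je^{(1\pm2\beta)t}\big[(1+\theta'(t)s)\cos s\pm\beta\cos^2s\big].\]
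We compute $|y|^2\Delta_y=\partial_t^2+\partial_\vartheta^2$. The terms linear in $\theta'$ cancel, since $(s\cos s)''+s\cos s=-2\sin s$. What remains is
\[\frac{|y|^2\Delta_yv_\pm}{r_je^{(1\pm2\beta)t}}=\pm\beta(2+4\cos s-3\cos^2s)+O(n^{-2}+\beta/n+\beta^2).\]
Fixing $C_1$ large, we get $\pm\Delta_yv_\pm\ge n^{-2}/|y|$ for large $n$. Let $\tilde v_\pm=v_\pm+\chi_j(x_2)\partial_{x_1}^2v_\pm$. By (a) and the bounds $|D^lv_\pm|\le C|y|^{1-l}$ for $l\le4$,
\[a:D^2\tilde v_\pm=\Delta_yv_\pm+O(n^{-3}/|y|),\qquad\tilde v_\pm=(1+O(1/n))p_j+O(r_j).\]
So $\tilde v_+$ is a subsolution and $\tilde v_-$ is a supersolution. On the inner arc of $D$, \eqref{e.slow} gives $0\le u\le C_u\overline m_je^{n/2}r_j$. With $h=e^{2n/3}r_j$, the maximum principle therefore yields
\begin{equation}\label{e.turn}
(1-C/n)\,\underline m_j(p_j-h)\le u\le(1+C/n)\,\overline m_j(p_j+h)\quad\text{in }D.
\end{equation}

Near the arc $\{t=n\}$, the domain is a half-plane and $p_j$ is linear. We use the standard boundary Lipschitz estimate for nondivergence operators: a subsolution in $\{p_j>0,\ |t-n|<1\}$ which is at most $1$ and vanishes on the flat boundary is at most $Cp_j/|y|$ on $\{t=n\}$. Applied to the positive parts of $(1-C/n)\underline m_jp_j-u$ and $u-(1+C/n)\overline m_jp_j$, it removes $h$ from \eqref{e.turn} on this arc. The cost is a factor $1\pm Ce^{-n/3}$.

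Between this arc and the arc $\{t=3n_{j-1}\}$ of $A_{j-1}$, the domain is again a half-plane. By the choice of $\theta_{j-1}$, the linear functions $p_j$ and $p_{j-1}$ satisfy $p_j=q_jp_{j-1}$. Let $h'=e^{7n_{j-1}/2}r_{j-1}$. The maximum principle, with \eqref{e.slow} on the inner arc, gives in this region
\begin{equation}\label{e.straight}
(1-C/n)\,q_j\underline m_j(p_{j-1}-h')\le u\le(1+C/n)\,q_j\overline m_jp_{j-1}+\overline m_{j-1}h'.
\end{equation}
Applying the boundary Lipschitz estimate on $\Sigma_{j-1}$ proves \eqref{e.slope}.

Since $\log q_j\ge\frac13(b_{j-1}-b_j)^+$, the first inequality in \eqref{e.slope} and (b), with $C_0$ large, give the first of the two statements
\begin{equation}\label{e.M}
\liminf_{r\to\infty}M(r)=0,\qquad\lim_{r\to\infty}M_-(r)/M(r)=1.
\end{equation}
The second is immediate if $a$ is even. If $\sum1/n_j<\infty$, then \eqref{e.slope} and $\overline m_j/\underline m_j\to1$ show that $\underline m_jq_2\cdots q_j$ converges to a positive limit. Normalize $u_\pm$ so that both limits equal $1$. Then \eqref{e.turn} and \eqref{e.straight} give $u_+(x)-u_-(-x)=o(|x|M(|x|))$, which proves the second statement.

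Let $U=u_+-u_-$. By \eqref{e.blow}, \eqref{e.slow}, \eqref{e.M} and dominated convergence,
\begin{equation}\label{e.gradU}
\av{\nabla U}{B_r}=(1+o(1))M(r)\quad\text{as }r\to\infty.
\end{equation}
Hence $\liminf_{R\to\infty}\av{\nabla u_+}{B_R}\av{\nabla u_-}{B_R}=0$, and the conclusion of Theorem \ref{t.acf} fails.

\emph{Step 4: minimizers.} Take $Q_+^2=1+\mathbf 1_{-\Omega}$, $Q_-^2=1+\mathbf 1_\Omega$ and $Q_0=1$. Then
\[\J(v,B_R)=\int_{B_R}a\nabla v\cdot\nabla v+|B_R|+|E|,\qquad E:=\big(\{v<0\}\cap\Omega\big)\cup\big(\{v>0\}\cap(-\Omega)\big).\]
This functional is weakly lower semicontinuous. For $\lambda>0$ let $v$ minimize it over $\lambda U+H^1_0(B_R)$, and put $w=v-\lambda U$. Since $w=v$ on $\Gamma$, we have $\int a\nabla U\cdot\nabla w=\int_\Gamma\kappa v$, where $\kappa$ is the jump of the conormal derivative of $U$. By \eqref{e.blow} and \eqref{e.M}, $\bar\kappa(r):=\max_{\Gamma\cap\partial B_r}|\kappa|=o(M(r))$.

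Let $f\ge0$ belong to $H^1(\Omega\cap B_R)$ and vanish on $\partial B_R$. In the coordinates $r=|x|$ and $s=\arg x-\theta_*(r)$, we have $f(r,\pm\frac\pi2)\le\int(|\partial_sf|+f)\,ds$ and $f(r,s)\le\int_r^R|\partial_\rho f|\,d\rho$. Therefore
\[\int_\Gamma|\kappa|f\le\int_{\Omega\cap B_R}\sigma(|x|)|\nabla f|\,dx,\qquad\sigma(r):=C_u\Big(\bar\kappa(r)+\frac1r\int_0^r\bar\kappa\Big),\]
and $\sigma(r)=o(M(r))$ by \eqref{e.slow}. Apply this to $v^-$ in $\Omega$, and likewise to $v^+$ in $-\Omega$. The gradients of these functions vanish outside $E$, so
\begin{align}
0\ge\J(v,B_R)-\J(\lambda U,B_R)&\ge\frac12\int|\nabla w|^2-2\lambda\int_E\sigma\,(|\nabla w|+\lambda|\nabla U|)+|E|\notag\\
&\ge\frac14\int|\nabla w|^2+\int_E\big(1-\lambda^2\eta(|x|)M(|x|)^2\big)\,dx.\label{e.calib}
\end{align}
Here $\eta\geq0$ is a bounded function, independent of $\lambda$ and $R$, which tends to zero at infinity.

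Given $N$, use \eqref{e.slow} to choose $r'\ge N$ such that, for all $r\ge r'$,
\[\eta(r)\le N^{-2},\qquad\int_{B_r}\eta M^2\,dx\le N^{-2}M(r)^2|B_r|.\]
By \eqref{e.M} there is $R>r'$ with $M(R)\le M(r')/N$. Let $\rho$ maximize $M$ on $[r',R]$, and take $\lambda=N/M(\rho)$. The last integrand in \eqref{e.calib} is then nonnegative on $B_R\setminus B_\rho$, so $\int_{B_R}|\nabla w|^2\le4|B_\rho|$. With \eqref{e.gradU} we obtain, as $N\to\infty$,
\[\av{\nabla v}{B_\rho}\ge(1-o(1))N-2,\qquad\av{\nabla v}{B_R}\le3+o(1).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{t.sharp}(i)}
Replacing $\omega$ by a smaller function with the same properties, we may assume that $\omega\le\ep_2$ and $\omega\to0$. Let $\tilde\omega(t)=\omega(e^t)$, so that $\int_0^\infty\tilde\omega^2=\infty$, and let $A$ be a large constant. Starting from $T_0=0$, define $T_{i+1}=T_i+\ell_i$, where $\ell_i$ is the least $\ell>0$ with $\ell\,\tilde\omega(T_i+\ell)=A$. Such an $\ell$ exists, since otherwise $\tilde\omega$ would be square integrable. We have $\ell_i=A/\tilde\omega(T_{i+1})\to\infty$. For $i\ge1$ and $0<t\le\ell_i$,
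\[\tilde\omega(T_i+t)\le\min\{A/\ell_{i-1},A/t\}.\]
Hence $\int_{T_i}^{T_{i+1}}\tilde\omega^2\le2A^2/\ell_{i-1}$, and so $\sum1/\ell_i=\infty$.

For each $i$ we use the two annuli on which $(\log|x|-T_i)/\ell_i$ lies in $[\frac18,\frac38]$ and in $[\frac58,\frac78]$. Both have $n=\ell_i/20$. Let $\zeta_i$ be a smooth cutoff, supported in $(T_i,T_i+\ell_i/2)$ and equal to $1$ on $T_i+\ell_i[\frac18,\frac38]$, with two uniformly bounded derivatives. Set
\[\psi(x)=\sum_i\frac{cA}{2\ell_i}\,\zeta_i(\log|x|)\,x_2^2,\qquad a=I+\begin{pmatrix}\partial_{22}\psi&-\partial_{12}\psi\\-\partial_{12}\psi&\partial_{11}\psi\end{pmatrix}.\]
This field is even and divergence-free. It satisfies $|a(x)-I|\le\omega(|x|)$ if the absolute constant $c$ is small. Condition (a) holds with $\chi_j=0$, with $b_j=1+cA/\ell_i$ on the first annulus of each pair, and with $b_j=1$ on the second. Each pair contributes $(cA-40C_0)/\ell_i$ to the sum in (b). So Proposition \ref{p.counter} applies when $A$ is large. \qed

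\subsection{Proof of Theorem \ref{t.sharp}(ii)}
Let $\alpha_1,\alpha_2,\dots$ be independent and uniform on $[0,2\pi)$. We will choose deterministic lengths $L_i$, with $L_{i+1}\ge2L_i$ and with the numbers $1/L_i$ rationally independent. Put
\[a(x)=\diag(b(x_2),1),\qquad b(z)=1+\ep_2\sin\Big(\sum_{i\ge1}\frac1i\cos(\alpha_i+z/L_i)\Big).\]
The series converges almost surely at $z=0$, and hence locally uniformly with all derivatives. The field $a$ is smooth, divergence-free and stationary. It is ergodic by rational independence.

Let $S_j=\sum_{i>j}i^{-1}\cos\alpha_i$, and let $b^{(j)}$ be obtained from $b$ by replacing the terms with $i>j$ by the constant $S_j$. By Weyl's theorem, the averages of $b^{(j)}$ over long intervals converge, uniformly in all the phases, to
\[b_j:=1+\ep_2c_j\sin S_j,\qquad c_j:=\prod_{i\le j}\mathbb E\cos(i^{-1}\cos\alpha_i).\]
Let $n_j=j^2$, and define $\chi_j$ by $\chi_j''=b_j-b$ and $\chi_j(0)=\chi_j'(0)=0$. Given $L_1,\dots,L_j$, choose $r_j>e^{5n_{j-1}}r_{j-1}$ so large that
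\[\Big|\int_0^z(b_j-b^{(j)})\Big|\le\tfrac14n_j^{-3}e^{-5n_j}r_j\quad\text{for }|z|\le e^{5n_j}r_j.\]
Since $|b-b^{(j)}|\le2|z|/L_{j+1}$, we can then choose $L_{j+1}$ so large that the same bound holds for $\int_0^z(b^{(j)}-b)$. This gives (a). Condition (c) holds because $\sum j^{-2}<\infty$.

Finally, $c_j=c_{j-1}(1+O(j^{-2}))$ has a positive limit, and $S_j\to0$ almost surely. Taylor expansion gives
\[b_{j-1}-b_j=\ep_2c_j\cos(S_j)\,\frac{\cos\alpha_j}j+O(j^{-2}).\]
Since $\sum j^{-1}(\cos\alpha_j)^+=\infty$ almost surely, (b) holds almost surely. Proposition \ref{p.counter} completes the proof. \qed

\end{document}
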